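# A near-linear approximation scheme for quota watchman routes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anchored quota watchman route problem asks for a shortest tour through a given point of a simple $n$-gon that sees at least a prescribed area. For fixed $\varepsilon$, the best known $(1+\varepsilon)$-approximation takes $O(n^5\log n)$ time for a boundary anchor and $O(n^9\log n)$ time for an interior anchor. We give a deterministic near-linear algorithm for both cases. The area quota is not relaxed.

## 1. Results

Let $P$ be a closed simple polygon with $n$ vertices, and let $s\in P$. A *tour* is a closed polygonal curve in $P$ through $s$. Write $|\gamma|$ for length and $\mathrm{vis}(Z)$ for the area seen from a set $Z$. Given a quota $A\le\mathrm{area}(P)$, let OPT be the infimum of $|\gamma|$ over tours with $\mathrm{vis}(\gamma)\ge A$. We assume $A>\mathrm{vis}(s)$, since otherwise the problem is trivial.

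**Previous work.** Huynh, Mitchell, Nguyen and Polishchuk [1] introduced this problem, proved it weakly NP-hard, and gave an FPTAS. They also considered a length budget $B$, computing a tour of length at most $(1+\varepsilon)B$ that sees as much as every tour of length at most $B$. To my knowledge their running times have not been improved. Later work treats several watchmen [2] and transparent obstacles [3].

Below, $\tilde O$ hides powers of $\log(n/\varepsilon)$.

| Anchor | Quota [1] | Budget [1] | New bound $T(n,\varepsilon)$ |
|---|---|---|---|
| boundary | $O(n^5\varepsilon^{-6}\log n\log\frac1\varepsilon)$ | $O(n^5\varepsilon^{-6})$ | $\tilde O(\min\{n\varepsilon^{-8},\ n^2\varepsilon^{-4.5}\})$ |
| interior | $O(n^9\varepsilon^{-10}\log n\log\frac1\varepsilon)$ | $O(n^9\varepsilon^{-10})$ | $\tilde O(n\varepsilon^{-14})$ |

Let $\Delta$ be the perimeter of $P$, and let $\rho$ be the Euclidean distance from $s$ to the nearest vertex other than $s$. Put $\Phi=\Delta^3/\big(\rho\,(A-\mathrm{vis}(s))\big)$.

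**Theorem.** Let $0<\varepsilon\le1$. On a real RAM with square roots, the following can be computed deterministically.

- **(a)** A tour that sees area at least $A$ and has length at most $(1+\varepsilon)\mathrm{OPT}$, in time $T(n,\varepsilon)+\tilde O(n\log\log\Phi)$.
- **(b)** Given $B$, a tour of length at most $(1+\varepsilon)B$ that sees at least as much area as every tour of length at most $B$, in time $T(n,\varepsilon)$.

The term with $\Phi$ pays for a constant-factor estimate of OPT. For rational input, $\mathrm{vis}(s)$ is a rational of polynomial bit length, so $\log\log\Phi$ is at most logarithmic in the input length.

For boundary anchors, the bound $\tilde O(n^2\varepsilon^{-4.5})$ improves both exponents of [1]. For interior anchors, the new bound is better unless $1/\varepsilon$ exceeds roughly $n^2$. We do not treat unanchored tours or polygons with holes.

The case $A=\mathrm{area}(P)$ is the classical anchored watchman route problem. It has exact algorithms taking $O(n^3\log n)$ time [4] and $O(n^3)$ time [5], and a linear-time $\sqrt2$-approximation [6]. Part (a) appears to be the first near-linear approximation scheme even for this case.

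We derive the theorem from the following statement.

**Proposition.** Given $L>0$ and $\varepsilon$, in time $T(n,\varepsilon)$ one can compute an implicit list of tours, each with an upper bound on its length and a lower bound on the area it sees, with this property. For every tour $\gamma$ with $|\gamma|\le L$, some entry has length bound at most $|\gamma|+\varepsilon L$ and area bound at least $\mathrm{vis}(\gamma)$. Any one entry can be written out within the same time.

**Method.** We choose near-linearly many chords such that, for fixed $\varepsilon$, only polylogarithmically many separate any given point from $s$. Every tour can be rounded outward to these chords at small cost. After rounding, each reflex vertex has few relevant shadow lines, so area can be discretized without loss. What remains is a path problem in a narrow acyclic graph.

Outward rounding, on a uniform grid, comes from [1]. We also use windows as in quickest-visibility queries [7], heavy paths [8], a discrete Cauchy–Crofton formula, and list trimming in the tradition of knapsack schemes [9].

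Throughout Sections 2–8, $\gamma$ is a fixed tour of length at most $L$, used only in the analysis. We put $\eta=\varepsilon/C$ for a sufficiently large absolute constant $C$.

## 2. Geodesics and their order

Let $g(x,y)$ be the geodesic (shortest path) from $x$ to $y$ in $P$. Geodesics are unique, depend continuously on their endpoints, and bend only at reflex vertices. A locally shortest path is a geodesic, and two geodesics meet in a connected set. "Convex" will always mean geodesically convex.

We use three standard structures, each built in $O(n\log n)$ time:

- the shortest path map of $s$, which has size $O(n)$ [10];
- a structure giving the length and the end segments of any $g(x,y)$ in $O(\log n)$ time [11];
- a structure for ray shooting in $O(\log n)$ time [12].

For distinct $b,c\in\partial P$, let $[b,c]$ be the counterclockwise boundary arc. Let $R(b,c)$ be the closed region enclosed by $[b,c]$ and $g(b,c)$. It lies to the right of $g(b,c)$. It is convex, since a path can leave or enter it only through $g(b,c)$.

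For $b\in\partial P$, define a total order on $P$ as follows: $y\prec_b y'$ if $g(b,y)$ is a proper prefix of $g(b,y')$ or branches off it to the right. Replacing "right" by "left" gives the *mirror order*.

**Lemma 1.**

- **(a)** $R(b,c)$ is an initial segment of $\prec_b$. Symmetrically, $R(c,b)$ is an initial segment of the mirror order.
- **(b)** If $b\in[c,c']$ and $y$ comes before $y'$ on $g(c,c')$, then $y'\prec_b y$ unless $y\in g(b,y')$.
- **(c)** For $y\ne y'$, the set $I(y,y')=\{b\in\partial P:y\prec_b y'\}$ is connected.

*Proof.* (a) Let $y\in R(b,c)$ and $y'\notin R(b,c)$. The path $g(b,y')$ leaves $R(b,c)$ at a point of $g(b,c)$. By uniqueness it follows $g(b,c)$ to that point, and then departs on the left. Since $g(b,y)$ stays in $R(b,c)$, it is a prefix of $g(b,y')$ or branches off it to the right.

(b) We may assume that neither of $g(b,y)$, $g(b,y')$ is a prefix of the other. Together they form a tree in $R(c,c')$, and $b,y',y$ appear counterclockwise on the boundary of this region. By planarity, the branch to $y'$ is the right one. If the region is pinched, first push the arc $[c,c']$ slightly outward and join $b$ to it by a short stub.

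(c) Let $E=\{b\in\partial P:y\in g(b,y')\}$, and define $E'$ with $y$ and $y'$ exchanged. These sets are disjoint.

We first show that $E$ is connected. Take distinct $b_1,b_2\in E$, and let $q$ be the last common point of $g(y',b_1)$ and $g(y',b_2)$. The path $g(b_1,q)\cup g(q,b_2)$ separates $y'$ from one of the two arcs between $b_1$ and $b_2$. Every geodesic from $y'$ to that arc meets the path, so it passes through $q$ and hence through $y$. That arc therefore lies in $E$. Likewise $E'$ is connected.

Extend $g(y,y')$ straight at both ends, if necessary, until it reaches $\partial P$. This gives a geodesic $g(e,e')$ with $e\in E$ and $e'\in E'$. Applying (b) to both of its sides gives
$$I(y,y')=E\cup([e',e]\setminus E').$$
Both parts are connected and contain $e$. ∎

## 3. A formula for the area seen

Let $v\ne s$ be a reflex vertex. The direction in which $g(v,s)$ leaves $v$ splits the interior angle at $v$ into two sectors. Call $v$ *active* if one of them has angle $\pi+\Theta_v$ with $\Theta_v>0$. Measure angles at $v$ from that direction into the large sector. The algorithm represents angles by direction vectors.

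The *fan* of $v$ consists of the points visible from $v$ at angles in $(\pi,\pi+\Theta_v]$. These are the points whose geodesic from $s$ makes its last bend at $v$. The fans are cells of the shortest path map, and they partition the region not seen from $s$.

Let $F_v(\theta)$ be the area of the part of the fan at angles at most $\pi+\theta$. This function is continuous and nondecreasing. The fans consist of $O(n)$ triangles in total, so prefix sums let us evaluate any $F_v$ in $O(\log n)$ time.

For $p\ne v$, let $\theta_v(p)$ be the angle at which $g(v,p)$ leaves $v$, capped at $\Theta_v$. If it leaves in the other sector, put $\theta_v(p)=0$. Put $\theta_v(v)=\Theta_v$. For $0<\theta\le\Theta_v$, define
$$H_v(\theta)=\{p:\theta_v(p)\ge\theta\}.$$
This set does not contain $s$.

Call $\theta$ *generic* if the line through $v$ at angle $\theta$ contains no other vertex. The ray at a generic angle $\theta$ gives a chord $vw$, called the *window*, and $H_v(\theta)$ is its closed side away from $s$. Thus
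$$H_v(\theta)=R(v,w)\quad\text{or}\quad H_v(\theta)=R(w,v).\tag{1}$$
Since $H_v(\theta)=\bigcap_{\theta'<\theta}H_v(\theta')$, equation (1) also holds for nongeneric $\theta$. In that case $w$ is the limit of the window endpoints as $\theta'\uparrow\theta$, and one symbolically perturbed ray-shooting query finds it.

**Lemma 2.** For a tour $\Gamma$, put $\theta_v(\Gamma)=\sup_{p\in\Gamma}\theta_v(p)$. Then
$$\mathrm{vis}(\Gamma)=\mathrm{vis}(s)+\sum_{v\text{ active}}F_v(\theta_v(\Gamma)).$$

*Proof.* Let $x$ lie in the fan of $v$ at angle $\pi+\theta$, with $\theta$ generic. Then $x\in H_v(\theta)$, and $x$ sees the whole window $vw$.

A sight line from $x$ to a point outside $H_v(\theta)$ would meet $vw$. It would therefore run along $vw$ and leave $P$ at $w$, which is impossible. As $\Gamma$ is connected and contains $s$, it sees $x$ exactly when it meets $H_v(\theta)$. Integrating over $x$ proves the lemma. ∎

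## 4. A shallow family of cuts

### Measuring length by crossings

Choose a power of two $k=\Theta(\eta^{-1/2})$ with $\cos(\pi/2k)\ge1-\eta$. For $0\le i<k$, let $u_i$ be the unit vector at angle $i\pi/k$. Put $\kappa=\sin(\pi/2k)$.

For any vector $z$, summing the cosines gives $\kappa\sum_i|\langle z,u_i\rangle|=|z|\cos\phi$ for some $|\phi|\le\pi/2k$. This lies between $(1-\eta)|z|$ and $|z|$.

An *$i$-fibre* is a connected component of the intersection of $P$ with a line orthogonal to $u_i$. Contracting every $i$-fibre to a point turns $P$ into a tree $T_i$, which we root at the fibre of $s$. Its nodes are the fibres containing $s$ or a vertex of $P$. Its $O(n)$ edges correspond to the trapezoids between these fibres, and the length of an edge is the height of its trapezoid. A plane sweep builds $T_i$ and a point-location structure in $O(n\log n)$ time.

A *cut* is a fibre that is not a node. A cut $\sigma$ is a chord whose endpoints lie in the interiors of edges of $P$. Its *far side* $O(\sigma)$ is the component of $P\setminus\sigma$ not containing $s$. This is the union of the fibres below $\sigma$ in its tree. Both $O(\sigma)$ and its complement in $P$ are convex.

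Direct $\sigma$ from $a(\sigma)$ to $z(\sigma)$ so that the closure of $O(\sigma)$ is $R(a(\sigma),z(\sigma))$. A geodesic cannot bend on $\sigma$, so a geodesic starting off $\sigma$ meets it in at most one point. Lemma 1(b) then gives:

> **(★)** If $b\in\partial P\cap O(\sigma)$, then points further forward on $\sigma$ come earlier in $\prec_b$.

Let $\mu$ be the measure on cuts given by $\kappa$ times length in the trees. The $i$-fibres crossed by a segment with displacement $z$ have total tree length $|\langle z,u_i\rangle|$. So every polygonal curve $\Gamma\subset P$ satisfies
$$(1-\eta)|\Gamma|\le\int\mathrm{cr}(\Gamma,\sigma)\,d\mu(\sigma)\le|\Gamma|,\tag{2}$$
where $\mathrm{cr}$ counts crossings.

Let $S(Z)$ be the set of cuts whose far side meets $Z$. The tour $\gamma$ crosses almost every cut of $S(\gamma)$ at least twice, so
$$2\mu(S(\gamma))\le|\gamma|.\tag{3}$$

### Marked cuts

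Partition the edges of each $T_i$ into $O(n)$ downward *heavy paths*, so that every path from the root uses edges of $O(\log n)$ of them [8].

Put $\delta=\eta L/n$. Consider each heavy path and each $j\ge0$ with $\delta(1+\eta)^j\le L$. *Mark* one cut of the path whose distance from the top of the path lies in
$$\big(\delta(1+\eta)^j,\ \delta(1+\eta)^{j+1}\big),$$
if such a cut exists.

Each heavy path has $O(\eta^{-1}\log(n/\eta))$ marks, so there are $\tilde O(n\eta^{-3/2})$ marked cuts. The cuts of $T_i$ whose far sides contain a given point lie on one path from the root. Hence **every point lies in the far sides of at most**
$$D=O\big(k\,\eta^{-1}\log n\,\log(n/\eta)\big)=\tilde O(\eta^{-3/2})$$
**marked cuts.** These can be listed in $\tilde O(D)$ time by walking up the heavy paths.

Define the *rounding* of a set $Z$ by
$$N(Z)=P\setminus\bigcup\{O(\sigma):\sigma\text{ marked},\ O(\sigma)\cap Z=\emptyset\}.$$
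It is closed, convex, and monotone in $Z$. It contains $Z$ and a neighbourhood of $s$ in $P$.

**Lemma 3.** For every $Z\subseteq\gamma$, we have $\mu\big(S(N(Z))\setminus S(Z)\big)=O(\eta L)$.

*Proof.* On a heavy path, $S(Z)$ occupies an initial part, of some length $x\in[0,L/2]$. Within the next $3\eta x+2\delta$ units of length, either the path ends or there is a marked cut $\sigma$ strictly beyond $x$.

In the second case $O(\sigma)$ misses $Z$, so it misses $N(Z)$. Then no cut from $\sigma$ downward belongs to $S(N(Z))$.

Summing over all heavy paths bounds the measure by $3\eta\,\mu(S(Z))+O(\kappa kn\delta)$. This is $O(\eta L)$, by (3) and $\kappa k\le\pi/2$. ∎

## 5. Discretizing area without loss

For a marked cut $\sigma$, let $Y(\sigma)$ consist of its endpoints and its intersections with those marked cuts whose far sides contain an endpoint of $\sigma$. Thus $|Y(\sigma)|\le2D+2$. For $b\in\partial P$, define
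$$X(b)=\{b\}\cup\bigcup\{Y(\sigma):\sigma\text{ marked},\ b\in O(\sigma)\}.$$
This set has $O(D^2)$ points and can be computed in $\tilde O(D^2)$ time.

**Lemma 4.** For every $b\in\partial P$ and $y\in N(Z)$, some $x\in X(b)\cap N(Z)$ satisfies $x\preceq_b y$. The same holds for the mirror order.

*Proof.* If $b\in N(Z)$, take $x=b$. Otherwise let $q$ be the first point of $g(b,y)$ in $N(Z)$. Then $q$ lies on a marked cut $\sigma$ whose far side contains earlier points of $g(b,y)$. Since $P\setminus O(\sigma)$ is convex and contains $q$, we must have $b\in O(\sigma)$.

A far side that meets $\sigma$ contains an endpoint of $\sigma$, because its complement is convex. So both endpoints of the segment $\sigma\cap N(Z)$ lie in $Y(\sigma)$. By (★), its forward endpoint $x$ satisfies $x\preceq_b q\preceq_b y$. For the mirror order, take the other endpoint. ∎

For each active $v$, let $\theta_1<\theta_2<\cdots$ be the positive values of $\theta_v$ on $X(v)$, and let $\theta_0=0$. For each $i\ge1$, create an *item* $H_v(\theta_i)$ of *weight* $F_v(\theta_i)-F_v(\theta_{i-1})$.

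By (1), each item has the form $R(b,c)$. We call $b$ its *key*. An item contains its key and does not contain $s$.

There are $m=O(nD^2)$ items, and they can be computed in $\tilde O(nD^2)$ time. Testing whether a point lies in an item takes one geodesic query. If $m=0$, then $s$ sees everything, so assume $m\ge1$.

Put
$$U=\bigcup_{p\in\gamma}N(p)\ \subseteq\ N(\gamma).$$

**Lemma 5.**

- **(a)** A tour that meets items of total weight $\omega$ sees area at least $\mathrm{vis}(s)+\omega$.
- **(b)** The items that meet $U$ have total weight at least $\mathrm{vis}(\gamma)-\mathrm{vis}(s)$.

*Proof.* (a) The items of $v$ met by a tour $\Gamma$ have $\theta_i\le\theta_v(\Gamma)$. Their weights therefore sum to at most $F_v(\theta_v(\Gamma))$. Apply Lemma 2.

(b) Let $p\in\gamma$ have $\theta_v(p)>0$. By (1) and Lemma 1(a), $H_v(\theta_v(p))$ is an initial segment of $\prec_v$ or of its mirror order. Lemma 4 gives $x\in X(v)\cap N(p)$ with $\theta_v(x)\ge\theta_v(p)$.

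So if $\theta_v(\gamma)>0$, the maximum of $\theta_v$ on the finite set $X(v)\cap U$ is some $\theta_i\ge\theta_v(\gamma)$. The first $i$ items of $v$ meet $U$, and their weights sum to $F_v(\theta_i)\ge F_v(\theta_v(\gamma))$. Apply Lemma 2. ∎

It now suffices to find a tour of length at most $|\gamma|+O(\eta L)$ that collects at least the weight of the items meeting $U$.

## 6. Paths in narrow acyclic graphs

Consider a directed graph on nodes $1,\dots,M$ whose arcs all go upward and carry nonnegative costs and rewards. It has *width* at most $w$ if, for each $i$, the arcs from $\{1,\dots,i\}$ to $\{i+1,\dots,M\}$ have at most $w$ distinct endpoints.

**Lemma 6.** Given such a graph and at most $w$ terminal nodes, one can list paths of cost at most $4L$ between terminals in time $Mw^2\eta^{-2}\log^{O(1)}(M/\eta)$, with this property. For every path between terminals of cost $c\le2L$, some listed path has the same ends, at least the same reward, and cost at most $c+O(\eta L)$.

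*Proof.* Add $\eta L/M$ to every arc cost, and let $h=\lceil\log_2M\rceil$. Divide $[\eta L/M,4L]$ into geometric buckets of ratio $1+\eta/h$. There are $Q=O(h\eta^{-1}\log(M/\eta))$ buckets.

To *trim* a list of paths with common ends, discard those of cost above $4L$ and keep one of maximum reward in each bucket. Paths with no arcs are kept. Rewards are never rounded.

Recursively halve the node sequence. The *ports* of an interval $J$ are its terminals and its nodes incident to an arc that enters or leaves $J$. There are at most $\min(|J|,3w)$ ports. For every ordered pair of ports we compute a trimmed list.

A path between ports of $J$ either stays in one half, or consists of a path in the first half, one arc, and a path in the second half. These subpaths join ports of the halves. So we append arcs to the paths listed for the first half and trim. We then append the paths listed for the second half and trim again. Paths are stored by pointers.

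This forms $O(\min(|J|,w)^3Q^2)$ concatenations for $J$, hence $O(Mw^2Q^2)$ per level. By induction, a path of original cost $c\le2L$ has a representative with no smaller reward and cost at most
$$(c+\eta L)(1+\eta/h)^{2h}\le c+O(\eta L)<4L.\qquad∎$$

## 7. The Proposition for a boundary anchor

Order $\partial P$ linearly, counterclockwise from $s$ back to $s$. Then $a(\sigma)<z(\sigma)$ for every cut.

### The graph

The *tracks* are the directed boundary and the directed marked cuts. We allow three kinds of *switch*:

1. from $\partial P$ to $\sigma$, at $a(\sigma)$;
2. from $\sigma$ to $\sigma'$, at their crossing, if $a(\sigma)<a(\sigma')<z(\sigma)<z(\sigma')$;
3. from $\sigma$ to $\partial P$, at $z(\sigma)$.

The nodes are the pairs (track, point) involved in switches, together with the two ends of the boundary track. These two ends are the terminals. Arcs join consecutive nodes of a track, with cost equal to the length between them. Each switch is an arc of cost zero. A cut carries at most $2D+2$ nodes, so there are $\tilde O(n\eta^{-3})$ nodes and arcs.

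The *clock* of a boundary node is its position. The clock of a node on $\sigma$ is $a(\sigma)$. The clock never decreases along an arc.

If an arc advances the clock from $c$ to $c'$, its reward is the total weight of the items that it meets and that have keys in $(c,c']$. A path counts each item at most once. By Lemma 5(a), a path between the terminals is therefore a tour that sees at least $\mathrm{vis}(s)$ plus its reward.

To compute the rewards, note that a boundary arc meets every item keyed in its range, so prefix sums suffice for it. An item keyed at $z(\sigma)$ contains that point. An item keyed in $O(\sigma)$ meets $\sigma$ in a final part, possibly empty, by (★) and Lemma 1(a). Binary search finds the first node of this part. There are at most $mD$ such item–cut pairs. Each switch reward is then a two-dimensional range sum, over keys and first nodes. The total time is $\tilde O(n\eta^{-4.5})$.

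### A good path

**Lemma 7.** Let $K=N(\gamma)$. The counterclockwise boundary $\partial K$ is a path between the terminals. It has length at most $|\gamma|+O(\eta L)$, uses $O(nk)$ switches, and collects every item that meets $K$.

*Proof.* Remove the far sides defining $K$ one at a time. By convexity, each step either does nothing or splits the current simple polygon along one chord. So $K$ is a simple polygon, and $s\in\partial K$.

The boundary of $K$ runs forward along $\partial P$ and forward along marked cuts whose far sides miss $K$. At a vertex of $K$ interior to $P$, it turns left from some cut $\sigma$ to some cut $\sigma'$. Their endpoints then have the cyclic order $a(\sigma),a(\sigma'),z(\sigma),z(\sigma')$. Neither closed far side contains $s$, so this is also their linear order. The turn is thus a switch of kind 2. Changes of track on $\partial P$ are switches of kinds 1 and 3.

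*Switches.* Far sides along one heavy path are nested, so at most one cut per heavy path contributes an edge to $K$. By convexity it contributes only one. Hence there are $O(nk)$ switches.

*Length.* By convexity, $\partial K$ crosses almost every cut at most twice, and it crosses only cuts in $S(K)$. By (2), (3) and Lemma 3,
$$(1-\eta)|\partial K|\le2\mu(S(K))\le|\gamma|+O(\eta L).$$

*Reward.* Let an item $H$ with key $b$ contain a point $q\in K$. Consider the arc whose clock range contains $b$. If it is a boundary arc, or a switch located at $b$, it meets $H$ at $b$.

Otherwise it is a switch leaving a cut $\sigma$ at a point $p$, with $b\in O(\sigma)$. Since $q\notin O(\sigma)$, the geodesic $g(b,q)\subseteq H$ meets $\sigma$ at a point $y$.

The point $y$ is not after $p$ on $\sigma$. For a switch of kind 3 this is clear. For kind 2, both $b$ and $q$ lie outside $O(\sigma')$, so $y$ does too, whereas the points of $\sigma$ after $p$ lie in $O(\sigma')$. Hence $p\preceq_b y$ by (★), and $p\in H$ by Lemma 1(a). ∎

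By Lemma 5(b), this path has reward at least $\mathrm{vis}(\gamma)-\mathrm{vis}(s)$. We give two ways to find a path with at least this reward and only $O(\eta L)$ more length.

### Time $\tilde O(n\eta^{-8})$

For a point $p$, extend $g(s,p)$ straight until it reaches $\partial P$, and call the endpoint $\mathrm{pos}(p)$. For $p\in\partial P$, put $\mathrm{pos}(p)=p$.

The extensions from distinct interior points of a cut $\sigma$ run into $O(\sigma)$. They are disjoint, by uniqueness of geodesics. So $\mathrm{pos}$ increases strictly along $\sigma$, from $a(\sigma)$ to $z(\sigma)$.

Sort the nodes by $\mathrm{pos}$, breaking ties by point and then by clock. Put a boundary node before the cuts that start at it. All arcs now go upward.

Consider a gap in this order, and let $b$ be the value of $\mathrm{pos}$ just before it. An arc over the gap has its endpoints on $\partial P$ or on cuts with $a(\sigma)\le b\le z(\sigma)$. There are at most $D+k$ such cuts, since at most one cut per direction ends at $b$. Each of these tracks has at most one track arc over the gap and at most one node with $\mathrm{pos}=b$.

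The width is therefore $O(D)$. Lemma 6 takes time $\tilde O(n\eta^{-3}D^2\eta^{-2})=\tilde O(n\eta^{-8})$.

### Time $\tilde O(n^2\eta^{-4.5})$

Put $q=\eta L/(nk)$, and delete the arcs longer than $2L$. For a node $x$, let $\tau(x)$ be the total length of the remaining arcs before $x$ on its track.

Give a track arc $xx'$ the integer cost $\lfloor\tau(x')/q\rfloor-\lfloor\tau(x)/q\rfloor$, and give each switch cost 1. These integers are polynomially bounded, so binary search computes them. The costs telescope along tracks. Hence a path of length $\ell$ with $r$ switches has cost $c$ satisfying
$$\ell/q-1\le c\le\ell/q+2r+1.$$

For each node and each integer cost up to $O(nk/\eta)$, compute in topological order the maximum reward of a path to that node from the first terminal. A path of cost $c$ has length at most $q(c+1)$. For the cost of $\partial K$, this bound is at most $|\partial K|+O(\eta L)$. The time is $\tilde O(n\eta^{-3}\cdot nk/\eta)=\tilde O(n^2\eta^{-4.5})$.

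## 8. The Proposition for an interior anchor

Now $\partial N(\gamma)$ does not pass through $s$. We instead visit the tangent points of $U$ in cyclic order and insert $s$ at one place.

For $b\in\partial P$, let $t(b)$ be the $\prec_b$-least point of $U$. By Lemma 4, applied to each $N(p)$, this point exists and lies in $X(b)$. By Lemma 1(a),
$$\text{every item with key }b\text{ that meets }U\text{ contains }t(b).\tag{4}$$

**Lemma 8.** Let $b_1,\dots,b_r$ be boundary points in counterclockwise order, with repetitions allowed, and put $x_j=t(b_j)$. For some $j$, the tour $\Gamma$ that joins
$$s,\ x_{j+1},\dots,x_r,\ x_1,\dots,x_j,\ s$$
by geodesics has length at most $|\gamma|+O(\eta L)$ and crosses almost every cut at most four times.

*Proof.* We may add further points $b_j$, since shortcutting their $x_j$ afterwards increases neither length nor crossing numbers. Indices of points are taken modulo $r$.

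**Step 1: the points are in convex order.** Let $V=\{x_1,\dots,x_r\}$. Let $\sigma$ be a cut avoiding $V$, and write $O=O(\sigma)$. We claim that $\{j:x_j\in O\}$ is a cyclic interval. We may assume that $V$ has points on both sides of $\sigma$.

The point $x_j$ is the $\prec_{b_j}$-least point of $V$. So $x_j\in O$ exactly when
$$b_j\in\bigcup_{y\in V\cap O}\ \bigcap_{y'\in V\setminus O}I(y,y').$$
By Lemma 1(c) and (a), each of these sets $I(y,y')$ is an arc that contains $a(\sigma)$ and omits $z(\sigma)$. Such arcs are closed under union and intersection. This proves the claim.

**Step 2: angles around $s$.** For $p\ne s$, let $\alpha(p)\in\mathbb R/2\pi\mathbb Z$ be the initial direction of $g(s,p)$. This map is continuous. It has degree one on $\partial P$, because sliding $p$ toward $s$ along its geodesic deforms the direction of $p-s$ into $\alpha(p)$.

The closure of a far side is compact and convex, and it omits $s$. It has no two points with opposite values of $\alpha$, since the geodesic between them would pass through $s$. Its image under $\alpha$ is therefore an arc of length less than $\pi$.

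Let $\mathcal C_0$ be the set of cuts at tree distance less than $\delta_0$ from their root. Choose $\delta_0>0$ smaller than every tree edge and small enough that $\mu(\mathcal C_0)\le\eta L$. The far side of any other cut lies in the far side of one of the finitely many cuts at distance exactly $\delta_0$. So there is $\lambda>0$ such that
$$\text{for }\sigma\notin\mathcal C_0,\ \ \alpha\text{ has a real branch on }O(\sigma)\text{ with oscillation at most }\pi-\lambda.\tag{5}$$

Since $s$ is interior to $U$, we have $t(b)\prec_b s$. Extend $g(b,s)$ straight beyond $s$ to a boundary point $c$. Lemma 1(a) gives $t(b)\in R(b,c)$, and hence $g(s,t(b))\subseteq R(b,c)$. Near $s$, this region is the half-plane to the right of the direction $\alpha(b)+\pi$. Therefore $\alpha(t(b))\in[\alpha(b),\alpha(b)+\pi]$.

Lift the values $\alpha(b_j)$ continuously along $\partial P$ to reals $\beta_j$, so that $\beta_{r+1}=\beta_1+2\pi$. By adding points, assume that $|\beta_{j+1}-\beta_j|<\lambda$. Let $\xi_j$ be the lift of $\alpha(x_j)$ in $[\beta_j,\beta_j+\pi]$. Then
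$$|\xi_{j+1}-\xi_j|<\pi+\lambda,\qquad\sum_{j=1}^r(\xi_{j+1}-\xi_j)=2\pi.\tag{6}$$

**Step 3: where to insert $s$.** Parametrize $\gamma$ on $[0,1]$ with $\gamma(0)=\gamma(1)=s$. Choose $p_j=\gamma(\tau_j)$ with $x_j\in N(p_j)$, and put $\tau_{r+1}=\tau_1$.

Call a cut $\sigma\notin\mathcal C_0$ a *link for $j$* if $O(\sigma)$ contains $x_j$, $x_{j+1}$, and all of $\gamma$ between the times $\tau_j$ and $\tau_{j+1}$, inclusive. We claim that some $j$ has no link.

Suppose every $j$ has one. Then $\gamma$ avoids $s$ throughout $[\min_j\tau_j,\max_j\tau_j]$, so $\alpha\circ\gamma$ has a continuous real lift $\psi$ on this interval. By (5), $\alpha(x_j)$ has a unique lift $\zeta_j$ within $\pi-\lambda$ of $\psi(\tau_j)$. In particular $\zeta_{r+1}=\zeta_1$.

On the far side of a link for $j$, take the branch of $\alpha$ that equals $\psi(\tau_j)$ at $p_j$. By continuity it equals $\psi(\tau_{j+1})$ at $p_{j+1}$. Its values at $x_j$ and $x_{j+1}$ are therefore $\zeta_j$ and $\zeta_{j+1}$, so
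$$|\zeta_{j+1}-\zeta_j|\le\pi-\lambda.$$
By (6), the numbers $\zeta_{j+1}-\zeta_j$ and $\xi_{j+1}-\xi_j$ differ by less than $2\pi$. They are congruent modulo $2\pi$, so they are equal. Summing over $j$ gives $0=2\pi$, a contradiction.

**Step 4: the length.** Insert $s$ between $x_j$ and $x_{j+1}$, where $j$ has no link. We ignore the finitely many cuts through $V$ or through vertices of $\gamma$. By Step 1, $\Gamma$ crosses each cut $\sigma$ zero, two or four times, and four times only if $x_j,x_{j+1}\in O(\sigma)$.

Let
$$\mathcal E=\mathcal C_0\cup\bigcup_{Z\in\{\gamma,\{p_j\},\{p_{j+1}\}\}}\big(S(N(Z))\setminus S(Z)\big).$$
Lemma 3 gives $\mu(\mathcal E)=O(\eta L)$. Consider a cut $\sigma\notin\mathcal E$.

- If $\Gamma$ crosses $\sigma$, then $\sigma\in S(N(\gamma))$, and so $\sigma\in S(\gamma)$. Thus $\gamma$ crosses $\sigma$ at least twice.
- If $\Gamma$ crosses $\sigma$ four times, then $x_j,x_{j+1}\in O(\sigma)$. Since $\sigma\notin\mathcal E$, also $p_j,p_{j+1}\in O(\sigma)$. As $\sigma$ is not a link, $\gamma$ leaves $O(\sigma)$ between these two visits. Thus $\gamma$ crosses $\sigma$ at least four times.

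So $\mathrm{cr}(\Gamma,\sigma)\le\mathrm{cr}(\gamma,\sigma)$ outside $\mathcal E$. By (2), $(1-\eta)|\Gamma|\le|\gamma|+4\mu(\mathcal E)$, which proves the lemma. ∎

### The algorithm

Sort the items $H_1,\dots,H_m$ counterclockwise by their keys $b_1,\dots,b_m$, and put $b_{m+1}=b_1$. For $1\le j\le m+1$, layer $j$ has the nodes $(j,x,f)$ with $x\in X(b_j)$ and $f\in\{0,1\}$. For all $x\in X(b_j)$ and $x'\in X(b_{j+1})$, there are arcs

- $(j,x,f)\to(j+1,x',f)$, representing $g(x,x')$;
- $(j,x,0)\to(j+1,x',1)$, representing $g(x,s)$ followed by $g(s,x')$.

Such an arc earns the weight of $H_j$ if $x\in H_j$, and earns nothing otherwise. A path from $(1,x,0)$ to $(m+1,x,1)$ represents a tour. By Lemma 5(a), this tour sees at least $\mathrm{vis}(s)$ plus the reward of the path.

To keep the output small, we charge each geodesic its length plus $e\cdot\eta L/n$, where $e$ is the number of edges of $T_0$ that it traverses completely. A geodesic meets each fibre in a segment or not at all. It therefore projects onto a simple path in $T_0$ and has at most $2e+2$ bends. Each cost takes $O(\log n)$ time to compute, by point location, a lowest-common-ancestor query and a geodesic query.

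The tour of Lemma 8 is a path of the required form. By (4) and Lemma 5(b), its reward is at least $\mathrm{vis}(\gamma)-\mathrm{vis}(s)$. It traverses each edge of $T_0$ at most four times, so its cost is at most $|\gamma|+O(\eta L)\le2L$.

The graph has $O(mD^2)=O(nD^4)$ nodes and width $O(D^2)$. Apply Lemma 6 with the first and last layers as terminals, and keep the paths from $(1,x,0)$ to $(m+1,x,1)$ for all $x$. This takes time
$$\tilde O(nD^4\cdot D^4\cdot\eta^{-2})=\tilde O(n\eta^{-14}).$$
Every listed tour has cost at most $4L$, and so has $O(m+n/\eta)$ vertices. The structure of [11] reports a geodesic in $O(\log n)$ time plus its number of bends, so the tour can be written out within the time bound. This completes the proof of the Proposition. ∎

## 9. Proof of the Theorem

For (b), the case $B=0$ is trivial. Otherwise apply the Proposition with $L=B$. Among the entries with length bound at most $(1+\varepsilon)B$, return one with the largest area bound.

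For (a), put $\ell_0=\rho\,(A-\mathrm{vis}(s))/(n\Delta^2)$. We first show that
$$\ell_0\le\mathrm{OPT}\le2\Delta.$$
For the upper bound, walk from $s$ to $\partial P$, go around it, and return.

For the lower bound, note that $\ell_0\le\rho$, so it suffices to consider a feasible tour $\Gamma$ of length $\ell<\rho$. This tour lies in the disk of radius $\ell/2$ about $s$. The disk subtends an angle of at most $2\ell/\rho$ at each active vertex $v$. Every window of generic angle below $\theta_v(\Gamma)$ meets $\Gamma$, so $\theta_v(\Gamma)\le2\ell/\rho$. Since $F_v(\theta)\le\theta\Delta^2/2$, Lemma 2 gives
$$A-\mathrm{vis}(s)\le n\ell\Delta^2/\rho,$$
that is, $\ell\ge\ell_0$.

To *test* a value $L$, apply the Proposition with $\varepsilon=1$. The test succeeds if some entry has area bound at least $A$ and length bound at most $2L$. Success implies $\mathrm{OPT}\le2L$, and failure implies $\mathrm{OPT}\ge L$. Each test takes $\tilde O(n)$ time.

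Among the values $2^i\ell_0/4$ with $i\ge0$, the first one fails, and the first one above $2\Delta$ succeeds. Since $2\Delta/\ell_0=2n\Phi$, bisection on $i$ uses $O(\log\log(n\Phi))$ tests to find a value $L$ that fails while $2L$ succeeds. Then $L\le\mathrm{OPT}\le4L$.

Finally, apply the Proposition with $5L$ and $\varepsilon/5$. Among the entries with area bound at least $A$, return one with the smallest length bound. Its length is at most $\mathrm{OPT}+\varepsilon L\le(1+\varepsilon)\mathrm{OPT}$. ∎

## References

1. K. C. Huynh, J. S. B. Mitchell, L. Nguyen, V. Polishchuk. Optimizing visibility-based search in polygonal domains. *SWAT 2024*, LIPIcs 294, article 27. arXiv:2402.05420.
2. J. S. B. Mitchell, L. Nguyen. Approximation algorithms for anchored multiwatchman routes. arXiv:2408.17343.
3. J. S. B. Mitchell, L. Nguyen. On the see-through watchman route problem and the quota-TSP problem on infinite lines. *ESA 2026*, LIPIcs 388, article 24.
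4. M. Dror, A. Efrat, A. Lubiw, J. S. B. Mitchell. Touring a sequence of polygons. *STOC 2003*.
5. X. Tan, B. Jiang. Efficient algorithms for touring a sequence of convex polygons and related problems. *TAMC 2017*.
6. X. Tan. Approximation algorithms for the watchman route and zookeeper's problems. *Discrete Applied Mathematics* 136 (2004).
7. E. M. Arkin, A. Efrat, C. Knauer, J. S. B. Mitchell, V. Polishchuk, G. Rote, L. Schlipf, T. Talvitie. Shortest path to a segment and quickest visibility queries. *Journal of Computational Geometry* 7 (2016).
8. D. D. Sleator, R. E. Tarjan. A data structure for dynamic trees. *Journal of Computer and System Sciences* 26 (1983).
9. O. H. Ibarra, C. E. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. *Journal of the ACM* 22 (1975).
10. L. Guibas, J. Hershberger, D. Leven, M. Sharir, R. E. Tarjan. Linear-time algorithms for visibility and shortest path problems inside triangulated simple polygons. *Algorithmica* 2 (1987).
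11. L. Guibas, J. Hershberger. Optimal shortest path queries in a simple polygon. *Journal of Computer and System Sciences* 39 (1989).
12. J. Hershberger, S. Suri. A pedestrian approach to ray shooting: shoot a ray, take a walk. *Journal of Algorithms* 18 (1995).
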